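\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\LOCAL}{\textsf{LOCAL}\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{\textbf{Lifting \LOCAL Lower Bounds to Component-Stable \MPC\\ by Multiplying Permutations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lifting theorem of Czumaj, Davies and Parter (PODC 2021), which revises and extends a theorem of Ghaffari, Kuhn and Uitto (FOCS 2019). The theorem turns a $T$-round \LOCAL lower bound into an $\Omega(\log T)$-round lower bound for component-stable algorithms in low-space \emph{Massively Parallel Computation (\MPC)}, under the one-cycle-versus-two-cycles conjecture. Our contributions are the following.
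\begin{itemize}
\item We show that a component-stable algorithm for a problem with no $D$-round \LOCAL algorithm can be used to multiply $D$ permutations. The cycle problem is a product of $n/2$ permutations, so the theorem follows. There is no intermediate $s$-$t$ connectivity problem, no guessing of distances, and no contraction of paths.
\item The proof covers the randomized, deterministic and degree-dependent forms of the theorem. It does not use the hypothesis $T=O(\log^\gamma n)$, and it turns a deterministic algorithm into a deterministic one.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is about the reason why \LOCAL lower bounds carry over to \emph{component-stable} low-space \MPC algorithms, that is, algorithms whose output on one connected component is unaffected by the structure of the others. Such an algorithm, when it solves a problem that is hard for \LOCAL, must carry information from far away to some node. We show that this ability can be used directly to compose permutations.

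\paragraph{Background.}
In the low-space regime of the \MPC model \cite{KSV10}, an $n$-node graph is spread over polynomially many machines, each with $O(n^\phi)$ words of memory for a constant $\phi<1$. Superconstant lower bounds for problems in $\mathsf P$ would have major consequences in circuit complexity \cite{RVW18}. Hardness results therefore rest on the \emph{connectivity conjecture}: no low-space algorithm tells one $n$-node cycle from two $\frac n2$-node cycles in $o(\log n)$ rounds.

Ghaffari, Kuhn and Uitto \cite{GKU19} introduced component stability, and used it to derive such hardness results from lower bounds in the \LOCAL model \cite{Lin92}. Czumaj, Davies and Parter \cite{CDP21} repaired the framework so that outputs may depend on $n$, and extended it to deterministic algorithms and to bounds involving the maximum degree. Their lifting theorem is Theorem~\ref{thm:lift} below.

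\subsection{Our aims}

The proof in \cite{CDP21} follows the plan of \cite{GKU19}, and we know of no proof with a different plan. For a $D$-round \LOCAL lower bound, it has three stages.
\begin{enumerate}
\item A plurality vote and Markov's inequality produce two graphs that agree within distance $D$ of a node, but on which the \MPC algorithm may label that node differently \cite[Lemma~25]{CDP21}.
\item The two graphs are used to decide $s$-$t$ connectivity on paths of length at most $D$. Every node of the instance guesses its position on the path, inconsistent nodes are filtered out, and the rest simulate distance layers of the two graphs. All guesses are right with probability about $D^{-D}$, so the experiment is repeated many times \cite[Lemma~27]{CDP21}.
\item A separate reduction leads from the cycle problem to this $s$-$t$ connectivity problem \cite[Lemma~IV.1]{GKU19}. It is used in \cite{CDP21} as a black box.
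\end{enumerate}
Most of the work is in the last two stages. The guessing is also the reason why $D$ has to be sublogarithmic.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{question}
Is there a direct reduction from the cycle problem to a component-stable algorithm, one that guesses nothing about the input?
\end{question}
\end{mdframed}

\subsection{Our contributions}

\paragraph{A direct reduction.}
We keep the conclusion of the first stage, and prove it by a union bound (Lemma~\ref{lem:pair}). A single construction then replaces the other two stages (Lemma~\ref{lem:mult}).

Take many copies of the two graphs, one copy per row, and cut them into layers by distance from the distinguished node. Between layers $i-1$ and $i$, rewire the rows by a permutation $\pi_i$. The result is \emph{always} a disjoint union of complete copies of the two graphs. The copy that starts in row $x$ ends in row $\pi_D\cdots\pi_1(x)$, and that last row decides which of the two graphs it is. So the output at the start of the copy reveals one bit, of our choice, about $\pi_D\cdots\pi_1(x)$. In this way we multiply $D$ permutations at once, and $\lceil\log_D (n/2)\rceil$ such phases solve the cycle problem.

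The whole proof is in Sections~\ref{sec:pair}--\ref{sec:cycles}. Its only outside ingredients are constant-round sorting and broadcasting.

\paragraph{A wider range of lower bounds.}
Since nothing is guessed, $D$ may be arbitrarily large. Balliu et al.\ \cite{BBF22} pointed out that the existing lifting theorems give nothing beyond $\Omega(\log\log n)$. The present argument lifts polynomial \LOCAL lower bounds to $\Omega(\log n)$ (Corollary~\ref{cor:poly}).

\paragraph{Relation to earlier work.}
The pair of locally identical graphs, and the idea of distributing their distance layers over the input, are due to \cite{GKU19}. Padding by replication is due to \cite{CDP21}. Gaining a factor $D^{\Omega(1)}$ in each of $O(\log n/\log D)$ phases is the usual scheme in hardness proofs for connectivity \cite{GKU19,BDE19,CC22,BLM23}. Our rewiring is a variant of the permutation voltage construction of graph covers \cite{GT77}. Products of permutations are a classical form of logspace connectivity \cite{CM87}. Layered graphs of permutations appear in the \MPC lower bounds of \cite{BKS17}, and the cycle problem was tied to logspace in \cite{NS22}. The successor permutation on directed edges comes from the Euler tour technique \cite{TV85}. What we add is the observation that a component-stable algorithm, run on the rewired graph, evaluates the product.

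\section{Framework of Component Stability}
\label{sec:prelim}

All definitions in this section are those of \cite{CDP21}.

\subsection{Graph families and replicable problems}

Each node of an $n$-node graph has an \emph{ID} and a \emph{name}, both of size $\poly(n)$. The graph is \emph{legal} if the IDs are distinct within each component and the names are distinct throughout. A \emph{copy} of a graph keeps the IDs and may change the names. A family of graphs is \emph{normal} if it is closed under deleting nodes and under disjoint unions. In particular, adding isolated nodes to a member gives a member.

A \emph{graph problem} specifies which labelings of the nodes by a finite alphabet are valid. Validity depends on the topology and the IDs, but not on the names.

\begin{definition}[Replicability]
Let $H$ have $h\ge2$ nodes. Let $\Gamma$ be a disjoint union of at least $h^R$ copies of $H$ and fewer than $h$ isolated nodes with a common ID. Label all copies by the same labeling $L$, and give all the added nodes the same label. A problem is \textbf{$R$-replicable} if, in every such situation, validity of the labeling of $\Gamma$ implies validity of $L$ on $H$.
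\end{definition}

\subsection{Algorithms and component stability}

\paragraph{\LOCAL algorithms.}
The nodes know the maximum degree $\Delta\ge1$ and a size estimate $N$, and they share a random seed $\cS$. For a family $\cG$, let $\cI(N,\Delta)$ be the set of inputs consistent with these values: the graphs of $\cG$, with IDs, that have maximum degree exactly $\Delta$ and $h$ nodes, where $h\le N\le\poly(h)$. A randomized algorithm may fail on each input with probability at most $\frac1N$. A deterministic algorithm has no seed and never fails.

The \emph{$D$-ball} of a node $v$ is the subgraph induced by the nodes within distance $D$ of $v$, with its IDs and with $v$ as its center. Any rule that computes a node's label from its $D$-ball and $\cS$ is a $D$-round algorithm. A \emph{$T(N,\Delta)$-round lower bound} says that, for all large $N$, there is no $T(N,\Delta)$-round algorithm for $\cI(N,\Delta)$.

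\paragraph{\MPC algorithms.}
A legal $n$-node graph and a seed $\cS$ of $\poly(n)$ bits are distributed arbitrarily over $\poly(n)$ machines. In each round a machine computes locally, then sends and receives $O(n^\phi)$ words, which is also the size of its memory. \emph{Low-space} means that $\phi\in(0,1)$ is a constant. The algorithm stops within $r(n,\Delta)\ge1$ rounds. It fails with probability at most $\frac1n$, or never if it is deterministic.

With these resources, $\poly(n)$ words can be sorted, or broadcast to $\poly(n)$ groups of machines, deterministically in $O(1)$ rounds \cite{Goo99,GSZ11}. We use this freely to move data.

\begin{definition}[Component stability]
An \MPC algorithm $\cA$ is \textbf{component-stable} if, for every input and every seed, its output at a node $v$ is a function $\cA(CC(v),v,n,\Delta,\cS)$. Here $CC(v)$ is the component of $v$, with IDs but without names, and $n$ and $\Delta$ are the size and maximum degree of the whole input.
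\end{definition}

\subsection{The lifting theorem}

A function $T$ is \emph{constrained} if $T(N,\Delta)=O(\log^\gamma N)$ with $\gamma\in(0,1)$, and $T(N^c,\Delta)\le c\,T(N,\Delta)$ for all $c\ge1$. We will use only the second condition.

\begin{theorem}[{\cite[Theorem~14]{CDP21}}]
\label{thm:lift}
Let $\cP$ be an $O(1)$-replicable problem, $\cG$ a normal family and $T$ a constrained function. Assume that, on $\cG$,
\begin{itemize}
\item $\cP$ has a $T(N,\Delta)$-round lower bound in \LOCAL with shared randomness, and
\item some randomized component-stable low-space \MPC algorithm solves $\cP$ in $o(\log T(n,\Delta))$ rounds with probability at least $1-\frac1n$.
\end{itemize}
Then some low-space \MPC algorithm distinguishes one $n$-node cycle from two $\frac n2$-node cycles in $o(\log n)$ rounds with probability at least $1-\frac1n$. The conclusion also holds if the lower bound and the assumed algorithm are both deterministic.
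\end{theorem}

We follow two conventions of the original proof. First, the degree $\Delta=\Delta(N)$ at which the lower bound holds may be constant or may grow, and the $o(\cdot)$ refers to these degrees and to sizes $n\ge N$. Second, the cycle algorithm uses a pair of small graphs that depends on $n$ but not on the input. As in \cite{CDP21}, the pair is hard-coded, or is found by exhaustive search when local computation is unrestricted. We need no other advice.

\section{Conditional \MPC Lower Bounds from \LOCAL}

We prove a quantitative statement, from which Theorem~\ref{thm:lift} follows by substitution.

\begin{theorem}
\label{thm:quant}
Let $\cP$ be $R$-replicable and let $\cG$ be normal. Let $\cA$ be a component-stable algorithm for $\cP$ on $\cG$, with local space $O(n^\phi)$ and round complexity $r(n,\Delta)$. Fix an integer $c>\max\{R+1,\frac2\phi,\frac1{1-\phi}\}$. For even $n\ge6$, put $N=\lceil(2n)^{1/(c-1)}\rceil$.

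Suppose that, for some $\Delta$ and some $D\ge2$, no $D$-round \LOCAL algorithm with shared randomness solves $\cP$ on $\cI(N,\Delta)$. Then one $n$-node cycle can be distinguished from two $\frac n2$-node cycles in
\[
O\Big(r(N^c,\Delta)\cdot\frac{\log n}{\log D}\Big)
\]
rounds, with local space $O(n^{\phi c/(c-1)})$, with $\poly(n)$ machines, and with failure probability at most $\frac1n$. If $\cA$ is deterministic, then a deterministic \LOCAL lower bound suffices, and the resulting algorithm is deterministic.
\end{theorem}

\subsection{Basic notation}

We work under the hypotheses of Theorem~\ref{thm:quant}, and write
\[
q=N^{c-1}\ge2n,\qquad M=qN=N^c,\qquad r=r(M,\Delta),\qquad [q]=\{0,\dots,q-1\}.
\]
We only ever run $\cA$ on graphs with exactly $M$ nodes and maximum degree exactly $\Delta$. Such a run needs local space $O(M^\phi)=O(n^{\phi c/(c-1)})$. The choice of $c$ makes this exponent smaller than $1$, and it also gives $N^2=o(M^\phi)$, so a graph on $N$ nodes fits on one machine.

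For $H\in\cI(N,\Delta)$ and a node $v$ of $H$, define
\[
f_\cS(H,v)=\cA(CC(v),v,M,\Delta,\cS).
\]
By stability, this is the label of $v$ in any copy of $H$ that forms a union of components in one of our runs. If $\cA$ is deterministic, we regard $\cS$ as the empty string.

\subsection{\LOCAL hardness yields a separating pair}
\label{sec:pair}

\begin{lemma}
\label{lem:pair}
There are $G_0,G_1\in\cI(N,\Delta)$, with nodes $v_0,v_1$ that have the same $D$-ball, such that
\[
\Pr_\cS\big[f_\cS(G_0,v_0)\ne f_\cS(G_1,v_1)\big]>\frac1{2N^2}.
\]
\end{lemma}

\begin{proof}
Let $H\in\cI(N,\Delta)$ have $h$ nodes. Take $\lfloor M/h\rfloor\ge h^R$ copies of $H$, and complete them to $M$ nodes with fewer than $h$ isolated nodes that share an ID. With distinct names, this is a legal graph in $\cG$ of maximum degree $\Delta$. On it, $\cA$ labels every copy by $f_\cS(H,\cdot)$ and labels the added nodes alike. By replicability, $f_\cS(H,\cdot)$ is therefore valid on $H$ with probability at least $1-\frac1M$.

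Suppose that the lemma is false. For each $D$-ball $B$ that occurs in $\cI(N,\Delta)$, fix one occurrence $(H_B,v_B)$. Consider the $D$-round \LOCAL algorithm in which a node that sees $B$ outputs $f_\cS(H_B,v_B)$. On an input $H$, each node $v$ deviates from $f_\cS(H,v)$ with probability at most $\frac1{2N^2}$. So the algorithm fails with probability at most
\[
N\cdot\frac1{2N^2}+\frac1M\le\frac1N .
\]
If $\cA$ is deterministic, then so is this algorithm, and hence it never fails. In both cases we have contradicted the lower bound.
\end{proof}

The components of $v_0$ and $v_1$ must differ, so one of them extends beyond the common ball. In particular, $D<N\le n$.

Pad $G_0$ and $G_1$ with isolated nodes until each has $N$ nodes. They stay in $\cG$, and the labels of $v_0$ and $v_1$ are unaffected. Identify the two node sets with one set $W$ so that the two balls coincide, and call their common center $v$. Define the \emph{level} of $w\in W$ to be
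\[
\ell(w)=\min\{\operatorname{dist}(v,w),D\}.
\]
The level is determined by the ball, so it is the same in both graphs. Every edge joins equal or consecutive levels. A node of level less than $D$ lies in the ball together with all its neighbors, which gives the following property.
\begin{equation}
\label{eq:agree}
\text{Each node of level less than $D$ has the same ID and the same edges in $G_0$ and $G_1$.}
\end{equation}
We call a seed $\cS$ \emph{separating} if the labels $a_0=f_\cS(G_0,v)$ and $a_1=f_\cS(G_1,v)$ differ.

\subsection{A separating pair multiplies permutations}
\label{sec:mult}

A permutation $\pi$ is stored as the list of pairs $(x,\pi(x))$, spread over the machines.

\begin{lemma}
\label{lem:mult}
Given a separating seed $\cS$ and the labels $a_0,a_1$, the product $\pi_D\circ\dots\circ\pi_1$ of any $D$ permutations of $[q]$ can be computed deterministically in $O(r)$ rounds, with local space $O(M^\phi)$ and $\poly(n)$ machines.
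\end{lemma}

\begin{proof}
For a function $\beta:[q]\to\{0,1\}$, we define a graph $X_\beta$ on the node set $[q]\times W$. The node $(y,w)$ has the name $(y,w)$ and the ID that $w$ has in $G_{\beta(y)}$. For each row $y\in[q]$ and each edge $ww'$ of $G_{\beta(y)}$ with $\ell(w)\le\ell(w')$, we join $(y,w)$ to
\[
\begin{cases}
(y,w') & \text{if }\ell(w')=\ell(w),\\
(\pi_i(y),w') & \text{if }\ell(w')=i=\ell(w)+1.
\end{cases}
\]
One machine can write row $y$ from $G_0$, $G_1$, $\beta(y)$ and $\pi_1(y),\dots,\pi_D(y)$, using $O(N^2)$ words. Thus $X_\beta$ is built in $O(1)$ rounds.

Let $\sigma_i=\pi_i\circ\dots\circ\pi_1$, with $\sigma_0$ the identity, and for $x\in[q]$ let
\[
V_x=\{(\sigma_{\ell(w)}(x),w):w\in W\}.
\]
These sets partition the nodes, because every $\sigma_i$ is a bijection. No edge leaves $V_x$, because $\pi_i(\sigma_{i-1}(x))=\sigma_i(x)$. Within $V_x$, the IDs at level $i$, and the edges whose lower end is at level $i$, are taken from $G_{\beta(\sigma_i(x))}$. By \eqref{eq:agree}, it makes no difference which of the two graphs is used when $i<D$. Hence
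\[
V_x\text{ induces a copy of }G_{\beta(\sigma_D(x))},\text{ with center }(x,v).
\]

So $X_\beta$ is a disjoint union of $q$ copies of $G_0$ and $G_1$. It is therefore legal, belongs to $\cG$, and has $M$ nodes and maximum degree $\Delta$. Run $\cA$ on it with the seed $\cS$. By stability, the node $(x,v)$ outputs $a_{\beta(\sigma_D(x))}$. Since $a_0\ne a_1$, we learn $\beta(\sigma_D(x))$ for every $x$.

Do this in parallel for $j=1,\dots,\lceil\log_2q\rceil$, with $\beta(y)$ the $j$-th binary digit of $y$. This reveals $\sigma_D(x)$ for every $x$.
\end{proof}

The proof uses the stability of $\cA$ and not its correctness. Stability holds for every seed, so one separating seed serves any number of multiplications without error.

\subsection{From permutations to cycles (proving Theorem~\ref{thm:lift})}
\label{sec:cycles}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We first find a separating seed. Draw $\lceil2N^2\ln n\rceil$ independent seeds. For all of them in parallel, run $\cA$ on $q$ copies of $G_0$ and on $q$ copies of $G_1$ to obtain $a_0$ and $a_1$. Keep the first separating seed. By Lemma~\ref{lem:pair}, there is none with probability at most $(1-\frac1{2N^2})^{2N^2\ln n}\le\frac1n$. If $\cA$ is deterministic, the empty seed is separating and nothing is drawn. The rest of the algorithm is deterministic.

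The input graph has $2n$ directed edges, which we number by sorting. Let $\pi$ send $(u,u')$ to $(u',u'')$, where $u''$ is the neighbor of $u'$ other than $u$. This is a permutation, and it is computed in $O(1)$ rounds. Extend it to $[q]$ by fixed points. A cycle of length $k$ in the input gives two orbits of $\pi$, each of length $k$. Therefore
\[
\pi^{n/2}\text{ is the identity}\iff\text{the input consists of two $\tfrac n2$-node cycles.}
\]

To compute $\pi^{n/2}$, start with a list of $n/2$ copies of $\pi$. In each phase, cut the list into blocks of $D$ permutations, filling the last block with identities. Replace all blocks by their products in parallel, using Lemma~\ref{lem:mult}. After $\lceil\log_D(n/2)\rceil=O(\log n/\log D)$ phases only $\pi^{n/2}$ remains, and we test whether it is the identity. The choice of the seed and each phase take $O(r)$ rounds, local space $O(M^\phi)$ and $\poly(n)$ machines.
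\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Apply Theorem~\ref{thm:quant} with $D=T(N,\Delta)$. Since $T(N^c,\Delta)\le cD$, we have
\[
1\le r(N^c,\Delta)=o(\log(cD)).
\]
Hence $D\to\infty$ and $r(N^c,\Delta)=o(\log D)$. The resulting low-space algorithm takes $o(\log n)$ rounds, in both the randomized and the deterministic case.
\end{proof}

\subsection{Application: polynomial \LOCAL lower bounds}

\begin{corollary}
\label{cor:poly}
Let $\cP$ be $O(1)$-replicable, and let $\gamma>0$ and $\Delta$ be constants. Suppose that $\cP$ has an $\lceil N^\gamma\rceil$-round \LOCAL lower bound with shared randomness on the graphs of maximum degree $\Delta$ in a normal family. Under the connectivity conjecture, no component-stable low-space algorithm solves $\cP$ on that family in $o(\log n)$ rounds. For deterministic algorithms, a deterministic \LOCAL lower bound suffices.
\end{corollary}

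\begin{proof}
Take $D=\lceil N^\gamma\rceil$ in Theorem~\ref{thm:quant}. Then $\log n/\log D=O(1)$, and $r(N^c,\Delta)=o(\log n)$ would contradict the conjecture.
\end{proof}

Balliu et al.\ \cite{BBF22} solve locally checkable labeling problems of polynomial \LOCAL complexity on forests in $O(\log n)$ rounds by component-stable algorithms, and leave open whether this can be improved. For those problems that fit the framework of Section~\ref{sec:prelim} (labels on nodes, no input labels), Corollary~\ref{cor:poly} shows that it cannot be improved by a component-stable algorithm, unless the conjecture fails.

\section{Conclusions}

The lifting theorem rests on two facts. \LOCAL hardness forces a stable algorithm to distinguish two graphs with a common $D$-ball, and distinguishing them is enough to multiply $D$ permutations. Each hypothesis has one role. Replicability makes $f_\cS$ a correct solution, normality keeps the constructed graphs in the family, and the smoothness of $T$ compares the sizes $N$ and $N^c$. Node deletion is needed only to make isolated nodes available. The argument depends on the output being independent of the names, and so it says nothing about component-unstable algorithms.

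\begin{thebibliography}{BBF{$^+$}22}
\small

\bibitem[BBF{$^+$}22]{BBF22}
A.~Balliu, S.~Brandt, M.~Fischer, R.~Latypov, Y.~Maus, D.~Olivetti, and J.~Uitto.
Exponential speedup over locality in MPC with optimal memory.
In \emph{DISC}, 2022. arXiv:2208.09453.

\bibitem[BDE{$^+$}19]{BDE19}
S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}{\k{a}}cki, and V.~Mirrokni.
Near-optimal massively parallel graph connectivity.
In \emph{FOCS}, 2019. arXiv:1910.05385.

\bibitem[BKS17]{BKS17}
P.~Beame, P.~Koutris, and D.~Suciu.
Communication steps for parallel query processing.
\emph{Journal of the ACM}, 64(6), 2017.

\bibitem[BLM{$^+$}23]{BLM23}
A.~Balliu, R.~Latypov, Y.~Maus, D.~Olivetti, and J.~Uitto.
Optimal deterministic massively parallel connectivity on forests.
In \emph{SODA}, 2023. arXiv:2211.03530.

\bibitem[CC22]{CC22}
S.~Coy and A.~Czumaj.
Deterministic massively parallel connectivity.
In \emph{STOC}, 2022. arXiv:2108.04102.

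\bibitem[CDP21]{CDP21}
A.~Czumaj, P.~Davies, and M.~Parter.
Component stability in low-space massively parallel computation.
In \emph{PODC}, pages 481--491, 2021. Journal version in \emph{Distributed Computing}, 37:35--64, 2024. Statement numbers refer to arXiv:2106.01880.

\bibitem[CM87]{CM87}
S.~A. Cook and P.~McKenzie.
Problems complete for deterministic logarithmic space.
\emph{Journal of Algorithms}, 8(3):385--394, 1987.

\bibitem[GKU19]{GKU19}
M.~Ghaffari, F.~Kuhn, and J.~Uitto.
Conditional hardness results for massively parallel computation from distributed lower bounds.
In \emph{FOCS}, pages 1650--1663, 2019.

\bibitem[Goo99]{Goo99}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 29(2):416--432, 1999.

\bibitem[GSZ11]{GSZ11}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

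\bibitem[GT77]{GT77}
J.~L. Gross and T.~W. Tucker.
Generating all graph coverings by permutation voltage assignments.
\emph{Discrete Mathematics}, 18(3):273--283, 1977.

\bibitem[KSV10]{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem[Lin92]{Lin92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem[NS22]{NS22}
D.~Nanongkai and M.~Scquizzato.
Equivalence classes and conditional hardness in massively parallel computations.
\emph{Distributed Computing}, 35, 2022. arXiv:2001.02191.

\bibitem[RVW18]{RVW18}
T.~Roughgarden, S.~Vassilvitskii, and J.~R. Wang.
Shuffles and circuits (on lower bounds for modern parallel computation).
\emph{Journal of the ACM}, 65(6), 2018.

\bibitem[TV85]{TV85}
R.~E. Tarjan and U.~Vishkin.
An efficient parallel biconnectivity algorithm.
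\emph{SIAM Journal on Computing}, 14(4):862--874, 1985.

\end{thebibliography}

\end{document}
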